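\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\allowdisplaybreaks[1]

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\numberwithin{equation}{section}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\hgt}{\mathrm{ht}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\fkn}{\mathfrak{n}}
\newcommand{\fkc}{\mathfrak{c}}
\newcommand{\fkl}{\mathfrak{l}}
\newcommand{\fks}{\mathfrak{s}}

\begin{document}

\title{Branching rules and asymptotics for the irreducible characters of unipotent upper-triangular matrices}
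\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Supercharacters usually serve as a substitute for the irreducible characters of the group $U_n(q)$ of unipotent upper-triangular matrices. This paper uses them to count the irreducible characters themselves, over any fixed finite field. We give a branching rule that indexes the irreducible characters by closed walks in a locally finite graph independent of $n$. We also prove in all characteristics a lower bound, conjectured by Lim, for the degrees of the constituents of a supercharacter. We deduce that $\sum_\chi\chi(1)^{-s}$ grows at most exponentially in $n$ if and only if $s\geq 1$, and that for $s>1$ its generating function is meromorphic in the whole plane. This gives an asymptotic formula for the sum, the exponential growth rate of the number of characters of degree $q^e$ whenever $e$ is proportional to $n$, and an asymptotic formula for that number when $e/n$ is below a critical value.
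\end{abstract}

\section{Introduction}

Much of what we know about the characters of large symmetric groups comes from one infinite graph, Young's lattice, which organizes all the groups $S_n$ at once. For the group $U_n(q)$ of unipotent upper-triangular matrices, classifying the irreducible characters is a wild problem. Andr\'e \cite{An95,An02} and Yan \cite{Ya01} collected them into supercharacters indexed by labeled set-partitions, and Thiem \cite{Th10} developed branching rules for supercharacters in analogy with those of $S_n$. These rules do not see inside a supercharacter, and so they leave untouched the enumeration problem of Higman \cite{Hi60}, Lehrer \cite{Lh74} and Isaacs \cite{Is07}. That problem is to understand
$$N_{n,e}(q)=|\{\chi\in\Irr(U_n(q))\mid \chi(1)=q^e\}|,\qquad\text{or equivalently}\qquad \zeta_n(s)=\sum_{\chi\in \Irr(U_n(q))}\chi(1)^{-s}.$$

The first aim of this paper is a branching rule for the irreducible characters. Theorem \ref{BranchingRule} constructs a weighted graph, depending only on $q$, whose closed walks of length $n$ at a base vertex index $\Irr(U_n(q))$. The degree of a character is the product of the weights along its walk. The vertices are graded by a height, and there are only finitely many of each height.

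The second aim is to determine the behavior of $\zeta_n(s)$ and $N_{n,e}(q)$ as $n\to\infty$ with $q$ fixed. In this regime the characteristic is small compared to $n$, so the orbit method is not available. In its place we prove Theorem \ref{DegreeBound}, which implies that every constituent of a supercharacter has degree at least the square root of the degree of that supercharacter. Theorem \ref{ZetaAsymptotics}, Theorem \ref{CriticalBound} and Corollary \ref{TwoSided} then show that for every prime power $q$ there is a transition at $s=1$:
\begin{align*}
\zeta_n(s)&\sim\kappa(s)\,q^{n\psi(s)} && \text{if $s>1$,}\\
q^{n-1}\leq \zeta_n(s)&\leq (q+3\sqrt q+2)^{n-1} && \text{if $s=1$,}\\
\zeta_n(s)&\geq q^{(1-s)^2n^2/96-O(n)} && \text{if $0\leq s<1$.}
\end{align*}
Here $\kappa$ and $\psi$ are real-analytic functions depending on $q$, and the relative error in the first line is exponentially small. The first line rests on the fact that the adjacency operator of the graph is compact, so that $\sum_n\zeta_n(s)x^n$ is meromorphic on all of $\CC$ (Theorem \ref{Meromorphic}).

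For individual degrees, Theorem \ref{LocalLimit} shows that
$$\frac1n\log_q N_{n,e}(q)\longrightarrow \inf_{s>1}\big(\psi(s)+sr\big)\qquad\text{whenever $e/n\to r\in(0,\infty)$,}$$
and it gives $N_{n,e}(q)$ up to a factor $1+O(n^{-1/2})$ when $r$ is below a critical value. Beyond the linear range, Corollary \ref{TwoSided} shows that $N_{n,e}(q)=q^{(1+o(1))e}$ when $e/n\to\infty$ and $e/n^2\to0$, uniformly in $q$.

Section \ref{Preliminaries} recalls the set-partition combinatorics and the representation theory that we need. Section \ref{Degrees} bounds the degrees and the number of the constituents of a supercharacter. Section \ref{Branching} constructs the graph, and Section \ref{Asymptotics} combines the two preceding sections to obtain the asymptotic formulas.

Earlier work computes $N_{n,e}(q)$ for $n\leq 13$ \cite{Ev11}, for $e\leq 8$ \cite{Lo11,Ma11}, and for the three largest degrees \cite{Le10}; see also \cite{Vo23} for $\zeta_n$ with $n\leq10$. I know of no earlier determination of its growth rate for fixed $q$ with $e$ proportional to $n$. The closest work is that of Lim \cite{Li26}, who studies the limit $q\to\infty$ with $n$ fixed. Lim proved Theorem \ref{DegreeBound} in characteristic $p\geq n$, by finding a triangular minor in the skew form of a coadjoint orbit, and conjectured it in general. Our proof uses the same pairs of crossings, with Clifford theory replacing the skew form. This settles \cite[Conjectures 1.3 and 2.16]{Li26}. Throughout, we rely on the description of the constituents of a supercharacter by crossings, due to Andr\'e \cite{An04} and Marberg \cite{Ma11}.

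\section{Preliminaries}\label{Preliminaries}

This section fixes notation for set-partitions and supercharacters, and records a form of Clifford's theorem for projective representations. Throughout, $q$ is a power of a prime $p$, $U_n=U_n(q)$, and $\vartheta:\FF_q^+\to\CC^\times$ is a nontrivial homomorphism. By theorems of Isaacs \cite{Is95} and Huppert \cite{Hu92}, the irreducible character degrees of $U_n$ are exactly
\begin{equation}\label{DegreeSet}
q^e,\qquad 0\leq e\leq \lfloor (n-1)^2/4\rfloor.
\end{equation}
There are $q^{n-1}$ linear characters. We set $\zeta_0(s)=1$.

\subsection{Arcs and crossings}

An \emph{arc} of a set-partition of $\{1,\ldots,n\}$ is a pair $\alpha=\alpha^-\frown\alpha^+$ of consecutive elements $\alpha^-<\alpha^+$ of one part. Let $\cS_n(q)$ be the set of set-partitions $\lambda$ equipped with a labeling $\tau_\lambda:A(\lambda)\to\FF_q^\times$ of the arc set $A(\lambda)$. The set of \emph{crossings} of $\lambda$ is
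$$C(\lambda)=\{(\alpha,\beta)\in A(\lambda)\times A(\lambda)\mid \alpha^-<\beta^-<\alpha^+<\beta^+\}.$$

An arc $\beta$ \emph{covers} a vertex $m$ if $\beta^-<m<\beta^+$. Such a covering pair $(\beta,m)$ is \emph{left-crossed} if there is a crossing $(\alpha,\beta)$ with $\alpha^+=m$. It is \emph{right-crossed} if there is a crossing $(\beta,\gamma)$ with $\gamma^-=m$. Let
\begin{align*}
d(\lambda)&=|\{\text{covering pairs}\}|,\\
t(\lambda)&=|\{\text{covering pairs that are both left-crossed and right-crossed}\}|,\\
u(\lambda)&=|\{\text{covering pairs that are neither}\}|.
\end{align*}
We write $t_m$ and $u_m$ for the contributions of the vertex $m$ to $t(\lambda)$ and $u(\lambda)$. There are $|C(\lambda)|$ left-crossed pairs and $|C(\lambda)|$ right-crossed pairs, so
\begin{equation}\label{InclusionExclusion}
d(\lambda)=2|C(\lambda)|-t(\lambda)+u(\lambda).
\end{equation}
In the language of \cite{Li26}, $t(\lambda)$ is the number of $2$-chains and $|C(\lambda)|-t(\lambda)$ is the number of maximal chains.

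\subsection{Supercharacters and crossing groups}

Let $\fkn=U_n-1$. For $\lambda\in\cS_n(q)$ and $x\in\fkn$, put $\hat\lambda(x)=\sum_{\alpha\in A(\lambda)}\tau_\lambda(\alpha)x_{\alpha^-\alpha^+}$, and let
$$\fkl=\{x\in\fkn\mid \hat\lambda(x\fkn)=0\}.$$
Then $\nu(1+x)=\vartheta(\hat\lambda(x))$ is a linear character of $1+\fkl$, and the \emph{supercharacter} indexed by $\lambda$ is $\chi^\lambda=\Ind_{1+\fkl}^{U_n}(\nu)$. Each irreducible character of $U_n$ is a constituent of exactly one $\chi^\lambda$, and
\begin{equation}\label{DegreeAndNorm}
\chi^\lambda(1)=q^{d(\lambda)},\qquad \langle\chi^\lambda,\chi^\lambda\rangle=q^{|C(\lambda)|};
\end{equation}
see \cite{An02,DI08,Th10}.

The \emph{crossing algebra} $\fkc_\lambda$ has basis $\{e_{\alpha\beta}\mid(\alpha,\beta)\in C(\lambda)\}$ over $\FF_q$. It carries a product and a bilinear form, given by
$$e_{\alpha\beta}e_{\beta\gamma}=\begin{cases}e_{\alpha\gamma},&\text{if $\gamma^-<\alpha^+$,}\\0,&\text{otherwise,}\end{cases}
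\qquad
(e_{\alpha\beta},e_{\beta\gamma})_\lambda=\begin{cases}\tau_\lambda(\alpha),&\text{if $\gamma^-=\alpha^+$,}\\0,&\text{otherwise.}\end{cases}$$
Both vanish on $e_{\alpha\beta}$, $e_{\beta'\gamma}$ when $\beta\neq\beta'$. The \emph{crossing group} is $G_\lambda=1+\fkc_\lambda$, and it carries the $2$-cocycle
$$c_\lambda(1+x,1+y)=\vartheta\big((x,y)_\lambda\big).$$
For a $2$-cocycle $c$ on a finite group, a \emph{$c$-representation} is a complex projective representation with multiplier $c$.

\begin{proposition}[{\cite{An04,Ma11}}]\label{CrossingGroup}
The irreducible constituents $\chi$ of $\chi^\lambda$ are in bijection with the irreducible $c_\lambda$-representations $M$ of $G_\lambda$, in such a way that
$$\chi(1)=q^{d(\lambda)}\,\frac{\dim M}{|G_\lambda|}.$$
\end{proposition}

\begin{proof}
Let $\fks=\{x\in\fkn\mid\hat\lambda(x\fkl)=0\}$. The space $\fkl$ consists of the matrices that vanish in the positions $(\alpha^-,j)$ with $\alpha^-<j<\alpha^+$. The space $\fks$ is spanned by $\fkl$ and the matrix units in the positions $(\alpha^-,\beta^-)$ with $(\alpha,\beta)\in C(\lambda)$.

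Since $\fkl$ is a right ideal of $\fkn$, we have $\fks\fkl\subseteq\fkl$, so $\fks$ is a subalgebra with ideal $\fkl$. Also $\hat\lambda(\fks\fkl)=\hat\lambda(\fkl\fks)=0$, so $\nu$ is invariant under $1+\fks$. Hence $\Ind_{1+\fkl}^{1+\fks}(\nu)$ has norm $|\fks/\fkl|=q^{|C(\lambda)|}$, which by (\ref{DegreeAndNorm}) is the norm of $\chi^\lambda$. Its distinct constituents therefore induce to the distinct irreducible constituents of $\chi^\lambda$.

Identify $e_{\alpha\beta}$ with the matrix unit in position $(\alpha^-,\beta^-)$. This gives $\fks/\fkl\cong\fkc_\lambda$ and a section $G_\lambda\to1+\fks$. The cocycle of this section, composed with $\nu$, is $c_\lambda$. Finally, $|U_n:1+\fks|=q^{d(\lambda)}/|G_\lambda|$.
\end{proof}

\subsection{Clifford theory for fiber products}

For a finite group $G$ and a class $c\in H^2(G,\CC^\times)$, define a function of $s$ by
$$\xi(G,c)=\sum_M\left(\frac{|G|}{\dim M}\right)^s,$$
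where $M$ runs over the irreducible $c$-representations of $G$. We use the same letter for a class and its pull-backs.

\begin{lemma}\label{Clifford}
Let $\varphi:G\to\bar G$ be a surjection of finite groups with kernel $N$, and let $c\in H^2(G,\CC^\times)$. There is a finite list of triples $(H_i,\omega_i,k_i)$, where $H_i\subseteq\bar G$ is a subgroup, $\omega_i\in H^2(H_i,\CC^\times)$, and $k_i$ is a positive divisor of $|N|$, with the following property. For every finite group $\Gamma$, homomorphism $\pi:\Gamma\to\bar G$, and class $c'\in H^2(\Gamma,\CC^\times)$,
$$\xi(G\times_{\bar G}\Gamma,\,cc')=\sum_ik_i^s\sum_{g\in H_i\backslash\bar G/\pi(\Gamma)}\xi(\Gamma_{i,g},\,\omega_ic').$$
Here $\Gamma_{i,g}=\{\gamma\in\Gamma\mid g\pi(\gamma)g^{-1}\in H_i\}$, and $\omega_i$ is pulled back along $\gamma\mapsto g\pi(\gamma)g^{-1}$.
\end{lemma}

\begin{proof}
We apply Clifford's theorem for projective representations \cite{Mk58}. The group $\bar G$ permutes the irreducible $c$-representations of $N$. Let the $L_i$ represent the orbits, let $H_i$ be the stabilizer of $L_i$, and let $k_i=|N|/\dim L_i$. For some class $\omega_i$ on $H_i$, the representation $L_i$ extends to a $c\omega_i^{-1}$-representation $\tilde L_i$ of $\varphi^{-1}(H_i)$.

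The fiber product contains $N$ as a normal subgroup with quotient $\Gamma$. Since $c'$ is inflated from this quotient, $\Gamma$ permutes the irreducible $c$-representations of $N$ through $\pi$. Its orbits are represented by the $g^{-1}L_i$, for $g$ as in the sum, with stabilizers $\Gamma_{i,g}$. The irreducible $cc'$-representations lying over $g^{-1}L_i$ are obtained, each once, by inducing $g^{-1}\tilde L_i\otimes M$, where $M$ is an irreducible $\omega_ic'$-representation of $\Gamma_{i,g}$. Such a representation has dimension $|\Gamma:\Gamma_{i,g}|\dim L_i\dim M$, and the fiber product has order $|N||\Gamma|$. The formula follows.
\end{proof}

\section{The constituents of a supercharacter}\label{Degrees}

This section bounds the degrees of the constituents of $\chi^\lambda$ from below and sums the resulting estimate over $\lambda$. It then shows by a construction that the outcome is close to the truth.

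\subsection{A lower bound for the degrees}

\begin{thm}\label{DegreeBound}
Let $q$ be any prime power and let $\lambda\in\cS_n(q)$. Every irreducible constituent $\chi$ of $\chi^\lambda$ satisfies
$$\chi(1)\geq q^{d(\lambda)-|C(\lambda)|+t(\lambda)/2}=q^{(d(\lambda)+u(\lambda))/2}\geq\sqrt{\chi^\lambda(1)},$$
and $\chi^\lambda$ has at most $q^{|C(\lambda)|-t(\lambda)}$ distinct irreducible constituents.
\end{thm}

\begin{proof}
The squares of the dimensions of the irreducible $c_\lambda$-representations sum to $|G_\lambda|=q^{|C(\lambda)|}$. By Proposition \ref{CrossingGroup} and (\ref{InclusionExclusion}), it therefore suffices to show that each such representation $M$ satisfies $(\dim M)^2\geq q^{t(\lambda)}$.

Let $G$ be the central extension of $G_\lambda$ by $Z=\vartheta(\FF_q)$ defined by $c_\lambda$. Then $G$ is a $p$-group, and $M$ is an irreducible $G$-module on which $Z$ acts faithfully by scalars. The span $\fkc_m$ of the $e_{\alpha\beta}$ with $\alpha^+\leq m$ is an ideal of $\fkc_\lambda$. The preimages $N_m$ of the groups $1+\fkc_m$ thus form a chain of normal subgroups
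$$Z=N_0\subseteq N_1\subseteq\cdots\subseteq N_n=G.$$
Refine it to a chain $Z=L_0\subset L_1\subset\cdots\subset L_\ell=G$ of normal subgroups with factors of order $p$.

We first write $M$ as an induced module in a way adapted to this chain. Put $T_0=G$, $H_0=Z$ and $M_0=M$. Suppose that $M$ is induced from an irreducible $T_{k-1}$-module $M_{k-1}$ on which $H_{k-1}=T_{k-1}\cap L_{k-1}$ acts by scalars. The group $H_k=T_{k-1}\cap L_k$ is normal in $T_{k-1}$ and cyclic modulo $H_{k-1}$, so it acts on $M_{k-1}$ by commuting operators. Choose a linear character of $H_k$ that occurs in $M_{k-1}$. Let $M_k$ be its eigenspace, and let $T_k$ be its stabilizer in $T_{k-1}$. Then $H_k=T_k\cap L_k$. By Clifford's theorem, $M_k$ is an irreducible $T_k$-module that induces to $M$.

At the end, $H=T_\ell=H_\ell$ acts by scalars on the irreducible module $M_\ell$, so $\dim M=|G:H|$. The $H_k$ increase and the $T_k$ decrease, so $H_k=H\cap L_k$. Write $T^{(m)}=T_k$ when $N_m=L_k$. We have two factorizations
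\begin{equation}\label{TwoProducts}
\dim M=\prod_{m=1}^n|T^{(m-1)}:T^{(m)}|=\prod_{m=1}^n|N_m:(H\cap N_m)N_{m-1}|.
\end{equation}
The construction also has the following two properties.
\begin{enumerate}
\item[(a)] An element of $G$ that centralizes $N_m$ lies in $T^{(m)}$, since it fixes each linear character chosen up to that stage.
\item[(b)] If $a\in H\cap N_m$ and $b\in T^{(m)}$ have commutator in $Z$, then they commute. Indeed, both act on the corresponding $M_k$, where $a$ acts by a scalar and $Z$ acts faithfully.
\end{enumerate}

Now fix a vertex $m$ with $t_m>0$, and let $\alpha,\gamma$ be the arcs with $\alpha^+=m=\gamma^-$. There are $t_m$ arcs $\beta$ with $(\alpha,\beta),(\beta,\gamma)\in C(\lambda)$. Consider the elements $y=\sum_\beta y_\beta e_{\beta\gamma}$, summed over these arcs. The product and the form vanish on any two such elements, so the $1+y$ lift to a subgroup $B\subseteq G$ of order $q^{t_m}$.

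Let $x\in\fkc_m$. Then $xy=0$ because $\gamma^-=m$. Also $yx=0$ and $(y,x)_\lambda=0$ because $\gamma^+>m$. Hence lifts of $1+x$ and $1+y$ have commutator
$$\vartheta\big((x,y)_\lambda\big)=\vartheta\Big(\tau_\lambda(\alpha)\sum_\beta x_{\alpha\beta}y_\beta\Big)\in Z.$$
It follows that $B$ centralizes $N_{m-1}$, and that taking commutators embeds $B$ in the group of linear characters of $N_m/N_{m-1}$. This quotient is abelian, since $\fkc_m^2\subseteq\fkc_{m-1}$. By (a), $B\subseteq T^{(m-1)}$. By (b), the characters coming from $B\cap T^{(m)}$ are trivial on $H\cap N_m$. Therefore
$$q^{t_m}=|B:B\cap T^{(m)}|\cdot|B\cap T^{(m)}|\leq|T^{(m-1)}:T^{(m)}|\cdot|N_m:(H\cap N_m)N_{m-1}|.$$
The bound on $q^{t_m}$ holds trivially when $t_m=0$. Multiplying over $m$ and using (\ref{TwoProducts}) gives $q^{t(\lambda)}\leq(\dim M)^2$.
\end{proof}

Theorem \ref{DegreeBound} proves \cite[Conjecture 2.16]{Li26}. It also gives \cite[Conjecture 1.3]{Li26}.

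\begin{cor}
Fix $n$ and $1\leq e\leq n/2-1$. As $q\to\infty$ through all prime powers,
$$N_{n,e}(q)\sim(n-2e-1)q^{n+e-2}.$$
\end{cor}

\begin{proof}
If $\chi^\lambda$ has a constituent of degree $q^e$, then $|C(\lambda)|-t(\lambda)\leq d(\lambda)/2\leq e$, so it has at most $q^e$ constituents. A set-partition with at least three parts has at most $q^{n-3}$ labelings, so these set-partitions contribute $O(q^{n+e-3})$. The remaining set-partitions have no three mutually crossing arcs. By \cite[Theorem 2.5]{Li26}, the contribution of each of them is a polynomial in $q$ that does not depend on $p$. The leading term of their sum is given by \cite[Theorem 1.2]{Li26}, which is the assertion for $p\geq n$.
\end{proof}

\subsection{Summing over set-partitions}

\begin{thm}\label{CriticalBound}
For all $n\geq1$ and all prime powers $q$,
$$\sum_{\chi\in\Irr(U_n)}\frac1{\chi(1)}\leq(q+3\sqrt q+2)^{n-1}.$$
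\end{thm}

\begin{proof}
By Theorem \ref{DegreeBound} and (\ref{InclusionExclusion}), the constituents of $\chi^\lambda$ contribute at most
\begin{equation}\label{Cost}
q^{|C(\lambda)|-t(\lambda)-(d(\lambda)+u(\lambda))/2}=\prod_{m=1}^nq^{-u_m-t_m/2}.
\end{equation}
We sum this bound using the standard encoding of set-partitions by weighted Motzkin paths \cite{Fl80}. A vertex is a \emph{singleton} if it meets no arc, an \emph{opener} if it only starts an arc, a \emph{closer} if it only ends an arc, and a \emph{transient} if it does both. Fix the type of every vertex.

Suppose that an arc $\gamma$ starts at $m$. Let $b_m$ be the number of arcs that cover $m$ and end after $\gamma$ does. If an arc $\alpha$ ends at $m$, let $a_m$ be the number of arcs that cover $m$ and start after $\alpha$ does; otherwise let $a_m=0$. Then $a_m$ counts the left-crossed pairs at $m$, and $b_m$ counts the pairs at $m$ that are not right-crossed. Hence $u_m-t_m=b_m-a_m$, and
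$$q^{-u_m-t_m/2}\leq w(b_m-a_m),\qquad\text{where}\quad w(k)=\begin{cases}q^{-k},&\text{if $k\geq0$,}\\ q^{k/2},&\text{if $k<0$.}\end{cases}$$
At the vertices that start no arc, we bound the factor in (\ref{Cost}) by $1$.

Read the vertices from left to right, keeping a list of the unfinished arcs in the order in which they will end. A vertex that ends an arc removes the first entry. A vertex $m$ that starts an arc then inserts it with $b_m$ entries behind it. Thus the numbers $b_m$ determine the set-partition, and $a_m$ depends only on the $b_j$ with $j<m$.

We may therefore sum over the $b_m$ and the labels one vertex at a time, from right to left. An opener contributes a factor of at most $(q-1)\sum_{k\geq0}w(k)=q$. A transient contributes a factor of at most
$$(q-1)\sum_{k=-\infty}^\infty w(k)=q+\sqrt q+1.$$
There are as many closers as openers, so we may instead give each opener and each closer the factor $\sqrt q$.

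Now sum over the types. Each vertex contributes at most $1+2\sqrt q+(q+\sqrt q+1)=q+3\sqrt q+2$. The vertices $1$ and $n$ each contribute at most $1+\sqrt q$, and $(1+\sqrt q)^2\leq q+3\sqrt q+2$. This proves the theorem for $n\geq2$, and the case $n=1$ is trivial.
\end{proof}

\subsection{Lower bounds for the number of characters}

Since $U_n\times U_{n'}$ is a quotient of $U_{n+n'}$,
\begin{equation}\label{Concatenation}
N_{n+n',e+e'}(q)\geq N_{n,e}(q)N_{n',e'}(q).
\end{equation}
The next lemma is a special case of \cite[Theorem 2.5]{Li26}.

\begin{lemma}\label{Rainbows}
Let $h,m\geq2$ and $k=\binom h2$. Then $N_{mh,mk}(q)\geq q^{(m-2)k}$.
\end{lemma}

\begin{proof}
Divide $\{1,\ldots,mh\}$ into $m$ intervals of length $h$, and let $\lambda$ join each interval to the next by $h$ nested arcs. Then $d(\lambda)=2(m-1)k$. Two arcs cross exactly when one ends in the interval where the other starts, and the start comes first. Hence $|C(\lambda)|=(m-2)k$.

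If $(\alpha,\beta)$ and $(\beta,\gamma)$ are crossings, then $\gamma$ starts in a later interval than the one where $\alpha$ ends. So the product and the form on $\fkc_\lambda$ are zero. By Proposition \ref{CrossingGroup}, $\chi^\lambda$ has $q^{(m-2)k}$ constituents, all of degree $q^{mk}$.
\end{proof}

\begin{cor}\label{TwoSided}
For all $n\geq1$, all $q$, and all $0\leq e\leq\lfloor(n-1)^2/4\rfloor$,
$$q^{\,e-6(2e/n+1)^2}\leq N_{n,e}(q)\leq(q+3\sqrt q+2)^{n-1}q^e.$$
In particular, $\zeta_n(s)\geq q^{(1-s)^2n^2/96-O(n)}$ for $0\leq s<1$. For real $s$, the sequence $\zeta_n(s)$ grows at most exponentially if and only if $s\geq1$.
\end{cor}

\begin{proof}
The upper bound follows from Theorem \ref{CriticalBound}. For the lower bound, by (\ref{DegreeSet}) we may assume $e>6(2e/n+1)^2$. This forces $n>48$ and $e<n^2/24$. Let
$$h=\lceil4e/n\rceil+1,\qquad k=\binom h2,\qquad m=\lfloor e/k\rfloor.$$
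Then $3k\leq6(2e/n+1)^2$, so $m\geq3$. Also $mh\leq2e/(h-1)\leq n/2$, and
$$e-mk<k\leq\tfrac12(n/6+2)^2\leq\lfloor(n/2-1)^2/4\rfloor.$$
Thus $N_{n-mh,e-mk}(q)\geq1$ by (\ref{DegreeSet}). Now (\ref{Concatenation}) and Lemma \ref{Rainbows} give $N_{n,e}(q)\geq q^{(m-2)k}\geq q^{e-3k}$, as required.

For the bound on $\zeta_n(s)$, take $e=\lfloor(1-s)n^2/48\rfloor$. The last assertion follows because $\zeta_n(s)$ is nonincreasing in $s$.
\end{proof}

\section{A branching rule for irreducible characters}\label{Branching}

This section builds the crossing groups one vertex at a time, as automorphism groups of sequences of linear maps. Lemma \ref{Clifford} then shows that all we need to remember about the earlier vertices is a linear group with a cohomology class.

\subsection{Set-partitions as paths of vector spaces}

A \emph{step} is a linear map $f:V\to V'$ of finite-dimensional $\FF_q$-spaces whose kernel and cokernel each have dimension at most $1$, together with bases of the kernel and the cokernel. An isomorphism of steps is a pair of linear isomorphisms that intertwines the maps and preserves these bases.

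Each step has a class $c_f\in H^2(\Aut(f),\CC^\times)$. It is trivial unless the kernel and cokernel are both nonzero. In that case, let $I$ be the image of $f$, and choose splittings $V=\FF_q\oplus I$ and $V'=I\oplus\FF_q$ compatible with $f$ and the bases. An automorphism $g$ of $f$ acts on $V$ and $V'$ by matrices
$$\begin{pmatrix}1&\eta(g)\\0&A(g)\end{pmatrix}\qquad\text{and}\qquad\begin{pmatrix}A(g)&\varepsilon(g)\\0&1\end{pmatrix},$$
and we set $c_f(g,g')=\vartheta(\eta(g)\varepsilon(g'))$. This is a cocycle, since it comes from the central extension of $\Aut(f)$ formed by the matrices
$$\begin{pmatrix}1&\eta&\ast\\0&A&\varepsilon\\0&0&1\end{pmatrix}.$$
Two choices of splittings differ by an element of $\Aut(f)$, and inner automorphisms act trivially on cohomology. Thus the class $c_f$ is well defined and is preserved by isomorphisms of steps.

A \emph{path} of length $n$ is a sequence of steps
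$$P:\quad 0=V_0\xrightarrow{f_1}V_1\xrightarrow{f_2}\cdots\xrightarrow{f_n}V_n=0.$$
Let $\rk(P)=\sum_m\rk(f_m)$, and let $c_P\in H^2(\Aut(P),\CC^\times)$ be the product of the classes $c_{f_m}$.

\begin{lemma}\label{Paths}
The isomorphism classes of paths of length $n$ are indexed by $\cS_n(q)$. If $P$ corresponds to $\lambda$, then $\rk(P)=d(\lambda)$, and there is an isomorphism $\Aut(P)\cong G_\lambda$ that carries $c_P$ to the class of $c_\lambda$.
\end{lemma}

\begin{proof}
For $\alpha=\alpha^-\frown\alpha^+$, let $J_\alpha$ be the sequence with $\FF_qv_\alpha$ in the positions $\alpha^-\leq m<\alpha^+$, identity maps between these, and $0$ elsewhere. Every sequence of linear maps from $0$ to $0$ is a direct sum of such intervals, and the multiset of intervals is unique. The conditions on the kernels and cokernels say that no two intervals share a right endpoint or a left endpoint. That is, the intervals are the arcs of a set-partition $\lambda$. The image of $f_m$ is spanned by the $v_\beta$ with $\beta$ covering $m$, so $\rk(P)=d(\lambda)$.

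Scale $v_\alpha$ so that it represents the chosen basis of the cokernel of $f_{\alpha^-}$. Define the label of $\alpha$ by requiring that $\tau_\lambda(\alpha)^{-1}v_\alpha$ be the chosen basis of the kernel of $f_{\alpha^+}$.

The space $\Hom(J_\beta,J_\alpha)$ has dimension $1$ if $\alpha^-\leq\beta^-<\alpha^+\leq\beta^+$, and is $0$ otherwise. So the endomorphisms of $\bigoplus_\alpha J_\alpha$ are spanned by the identity maps of the summands and the maps $e_{\alpha\beta}:v_\beta\mapsto v_\alpha$ for $(\alpha,\beta)\in C(\lambda)$. The $e_{\alpha\beta}$ compose as in $\fkc_\lambda$. An endomorphism acts on the kernel of $f_{\alpha^+}$ and on the cokernel of $f_{\alpha^-}$ by the same scalar, namely its coefficient on the identity of $J_\alpha$. It follows that the labels are invariants of $P$, and that $\Aut(P)=1+\fkc_\lambda$.

Finally, at a vertex with $\alpha^+=m=\gamma^-$ we have
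$$\eta(1+x)\,\varepsilon(1+y)=\tau_\lambda(\alpha)\sum_\beta x_{\alpha\beta}y_{\beta\gamma}.$$
The sum of these expressions over all such vertices is $(x,y)_\lambda$.
\end{proof}

For $\chi\in\Irr(U_n)$, write $d(\chi)=d(\lambda)$, where $\chi$ is a constituent of $\chi^\lambda$. Let $z$ be an indeterminate. Proposition \ref{CrossingGroup} and Lemma \ref{Paths} give
\begin{equation}\label{PathSum}
\sum_{\chi\in\Irr(U_n)}z^{d(\chi)}\chi(1)^{-s}=\sum_P(zq^{-s})^{\rk(P)}\,\xi(\Aut(P),c_P),
\end{equation}
where $P$ runs over the isomorphism classes of paths of length $n$.

\subsection{The branching graph}

A \emph{twisted group over $V$} is a triple $\bG=(G,c,\varphi)$, where $G$ is a finite group, $c\in H^2(G,\CC^\times)$, and $\varphi:G\to\GL(V)$ is a homomorphism. It is a \emph{state} if $\varphi$ is the inclusion of a subgroup. The \emph{height} of a state $\sigma$ is $\hgt(\sigma)=\dim V$. Up to isomorphism there are finitely many states of each height, and a single state $\emptyset$ of height $0$.

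Applied to $G\to\varphi(G)$, Lemma \ref{Clifford} attaches to $\bG$ a list of states $\sigma_i=(H_i,\omega_i)$ over $V$ and integers $k_i$. We call this list the \emph{reduction} of $\bG$.

The \emph{branching graph} $\cY(q)$ has the isomorphism classes of states as its vertices. The edges leaving a state $\sigma=(H,\omega)$ over $V$ are obtained as follows.
\begin{enumerate}
\item[(1)] Choose a step $f:V\to V'$, up to isomorphisms that act on $V$ by an element of $H$.
\item[(2)] Form the group $G_f$ of automorphisms of $f$ that act on $V$ by an element of $H$. With the class $\omega c_f$ and its action on $V'$, it is a twisted group $\bG_f$ over $V'$.
\item[(3)] For each pair $(\sigma_i,k_i)$ in the reduction of $\bG_f$, draw an edge $E:\sigma\to\sigma_i$ with
$$\rk(E)=\rk(f),\qquad\deg(E)=q^{\rk(f)}/k_i.$$
\end{enumerate}

\begin{thm}\label{BranchingRule}
The graph $\cY(q)$ has the following properties.
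\begin{enumerate}
\item[(a)] Only finitely many edges leave each vertex. Each end of an edge $E$ has height $\rk(E)$ or $\rk(E)+1$, and $\deg(E)$ is a positive integer.
\item[(b)] For every $n$, there is a bijection between $\Irr(U_n)$ and the walks $(E_1,\ldots,E_n)$ from $\emptyset$ to $\emptyset$, under which
$$\chi(1)=\prod_{m=1}^n\deg(E_m)\qquad\text{and}\qquad d(\chi)=\sum_{m=1}^n\rk(E_m).$$
\end{enumerate}
\end{thm}

\begin{proof}
(a) The kernel of $G_f\to\GL(V')$ embeds in $\Hom(V/\ker f,\ker f)$ by $g\mapsto g-1$. Its order, and hence each $k_i$, divides $q^{\rk(f)}$. The other assertions are immediate from the definition.

(b) Let $\bG=(G,c,\varphi)$ be a twisted group over $V$. A \emph{path from $\bG$} is a sequence of steps $V=V_0\to\cdots\to V_n=0$. An isomorphism between two such paths is an element $g\in G$ together with an isomorphism of the sequences of steps that acts on $V$ by $\varphi(g)$. The automorphism group $\Aut_\bG(P)$ carries the class $c\,c_P$. Define
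$$Z_n(\bG)=\sum_P(zq^{-s})^{\rk(P)}\,\xi(\Aut_\bG(P),c\,c_P),$$
summed over the isomorphism classes of paths from $\bG$ of length $n$. We claim that
\begin{equation}\label{Reduce}
Z_n(\bG)=\sum_ik_i^sZ_n(\sigma_i),
\end{equation}
where the pairs $(\sigma_i,k_i)$ form the reduction of $\bG$.

Fix a path $P$ from $\bG$, and let $\bar G=\varphi(G)$. Let $\Gamma$ be the group of automorphisms of the sequence of steps that act on $V$ by an element of $\bar G$, and let $\pi:\Gamma\to\bar G$ be this action. Then $\Aut_\bG(P)=G\times_{\bar G}\Gamma$. The translates of $P$ by elements $g\in\bar G$, regarded as paths from $\sigma_i$, fall into isomorphism classes indexed by $H_i\backslash\bar G/\pi(\Gamma)$. The class of $g$ has automorphism group $\Gamma_{i,g}$, carrying the class $\omega_ic_P$. Each isomorphism class of paths from $\sigma_i$ arises in this way from exactly one isomorphism class $P$. Summing Lemma \ref{Clifford} over $P$, with $c'=c_P$, therefore gives (\ref{Reduce}).

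Now let $\sigma$ be a state and $n\geq1$. An isomorphism class of paths from $\sigma$ amounts to a first step $f$ as in (1), together with an isomorphism class of paths from $\bG_f$. The automorphism groups and their classes agree. Hence, by (\ref{Reduce}),
$$Z_n(\sigma)=\sum_f(zq^{-s})^{\rk(f)}Z_{n-1}(\bG_f)=\sum_{E:\sigma\to\sigma'}z^{\rk(E)}\deg(E)^{-s}Z_{n-1}(\sigma').$$
Also, $Z_0(\sigma)$ is $1$ for $\sigma=\emptyset$ and $0$ otherwise. So $Z_n(\emptyset)$ is the sum of $\prod_mz^{\rk(E_m)}\deg(E_m)^{-s}$ over the walks of length $n$ from $\emptyset$ to $\emptyset$. It is also the right-hand side of (\ref{PathSum}). The functions $z^dD^{-s}$ are linearly independent, so comparing coefficients proves (b).
\end{proof}

\noindent\textbf{Example.} Let $\sigma_1$ be the trivial subgroup of $\GL_1(q)$ and let $\sigma_2$ be $U_2\subseteq\GL_2(q)$, each with the trivial class. The closed walks at $\emptyset$ of length at most $4$ use only the following edges.
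$$\begin{array}{l|ccccc}
\text{edge}&\emptyset\to\emptyset&\emptyset\to\sigma_1&\sigma_1\to\emptyset&\sigma_1\to\sigma_1&\sigma_1\to\sigma_1\\\hline
\text{number}&1&1&q-1&q-1&1\\
\text{degree}&1&1&1&1&q
\end{array}$$
$$\begin{array}{l|ccc}
\text{edge}&\sigma_1\to\sigma_2&\sigma_2\to\sigma_1&\sigma_2\to\sigma_1\\\hline
\text{number}&1&q(q-1)&q-1\\
\text{degree}&q&1&q
\end{array}$$
Counting walks recovers the known formulas
$$\zeta_3(s)=q^2+(q-1)q^{-s},\qquad\zeta_4(s)=q^3+(q^3-q)q^{-s}+(q^2-q)q^{-2s}.$$

\noindent\textbf{Remark.} Set-partitions correspond to closed walks on Young's lattice, the vacillating tableaux of \cite{CDDSY07}. Theorem \ref{BranchingRule} is a counterpart of this description for irreducible characters. It does not conflict with wildness, since listing the states of large height remains hard.

\section{Asymptotics over a fixed field}\label{Asymptotics}

In this section $q$ is fixed, and $K=q+3\sqrt q+2$. We use Section \ref{Degrees} to show that the states of large height contribute little to $\zeta_n(s)$ when $s>1$, and then extract coefficients.

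\subsection{Meromorphic continuation}

\begin{thm}\label{Meromorphic}
For every $s\in\CC$ with $\mathrm{Re}(s)>1$, the series
$$\mathcal Z(x,s)=\sum_{n\geq0}\zeta_n(s)x^n$$
extends to a meromorphic function of $x\in\CC$. The extension is jointly meromorphic in $(x,s)$.
\end{thm}

\begin{proof}
Discard the vertices of $\cY(q)$ that lie on no closed walk through $\emptyset$. Fix $s_0>1$, put $z=q^{(s_0-1)/2}>1$, and define a nonnegative matrix
$$W_{\sigma\sigma'}=\sum_{E:\sigma\to\sigma'}z^{\rk(E)}\deg(E)^{-s_0}.$$
By Theorem \ref{DegreeBound}, $z^{d(\chi)}\leq\chi(1)^{s_0-1}$. So Theorems \ref{BranchingRule} and \ref{CriticalBound} give
$$(W^n)_{\emptyset\emptyset}=\sum_{\chi\in\Irr(U_n)}z^{d(\chi)}\chi(1)^{-s_0}\leq\zeta_n(1)\leq K^n.$$

For each vertex $\sigma$ there is a $k$ with $(W^k)_{\emptyset\sigma}>0$, and $(W^k)_{\emptyset\sigma}(W^n)_{\sigma\emptyset}\leq K^{n+k}$. Therefore
$$v(\sigma)=\sum_{n\geq0}(2K)^{-n}(W^n)_{\sigma\emptyset}$$
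is finite and positive, and it satisfies $Wv\leq2Kv$. Consider the Banach space of complex functions $F$ on the vertices with $\|F\|=\sup_\sigma|F(\sigma)|/v(\sigma)<\infty$, and the operator
$$(\cT(s)F)(\sigma)=\sum_{E:\sigma\to\sigma'}\deg(E)^{-s}F(\sigma').$$
An edge leaving $\sigma$ has $\deg(E)\geq1$ and $\rk(E)\geq\hgt(\sigma)-1$. Hence, for $\mathrm{Re}(s)\geq s_0$,
$$|(\cT(s)F)(\sigma)|\leq z^{1-\hgt(\sigma)}(Wv)(\sigma)\|F\|\leq2Kz^{1-\hgt(\sigma)}v(\sigma)\|F\|.$$

Let $\Pi$ be the projection onto the functions supported in heights at most $h$. It has finite rank, and the last estimate gives $\|(1-\Pi)\cT(s)\|\leq2Kz^{-h}$. The operator $\Pi\cT(s)$ involves only finitely many edges, so it is holomorphic in $s$. Letting $h\to\infty$ shows that $\cT(s)$ is compact, and holomorphic in $s$ for $\mathrm{Re}(s)>s_0$.

Let $F_0$ be the indicator function of $\emptyset$. By Theorem \ref{BranchingRule}, for small $x$,
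$$\mathcal Z(x,s)=\big((1-x\cT)^{-1}F_0\big)(\emptyset).$$
The operator $R=(1-x(1-\Pi)\cT)^{-1}$ is holomorphic for $|x|<z^h/2K$ and $\mathrm{Re}(s)>s_0$, and
$$(1-x\cT)^{-1}=R\,(1-x\Pi\cT R)^{-1}.$$
The image of $\Pi$ is finite-dimensional, contains $F_0$, and is stable under $\Pi\cT R$. By Cramer's rule on this space, $\mathcal Z$ is a quotient of two functions holomorphic in the same region as $R$, with denominator equal to $1$ at $x=0$. Since $h$ and $s_0>1$ are arbitrary, the theorem follows.
\end{proof}

\subsection{The zeta function}

\begin{thm}\label{ZetaAsymptotics}
There are real-analytic functions $\psi$ and $\kappa>0$ on $(1,\infty)$ such that, uniformly for $s$ in a compact set,
$$\zeta_n(s)=\kappa(s)\,q^{n\psi(s)}\big(1+O(\delta^n)\big)\qquad\text{for some $\delta<1$.}$$
Moreover, $1\leq\psi\leq\log_qK$ and $\psi''>0$, and $-\psi'$ is a decreasing bijection from $(1,\infty)$ onto an interval $(0,r_c)$ with $0<r_c\leq\infty$.
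\end{thm}

\begin{proof}
The product of the degrees along a closed walk at $\emptyset$ is a power of $q$, by Theorem \ref{BranchingRule} and (\ref{DegreeSet}). For $n\geq1$, let $y_{n,e}$ be the number of such walks of length $n$ and degree $q^e$ that return to $\emptyset$ only at the end. Put
$$Y_n(s)=\sum_ey_{n,e}q^{-se},\qquad Y(x,s)=\sum_{n\geq1}Y_n(s)x^n,\qquad\text{so that}\qquad\mathcal Z=\frac1{1-Y}.$$
By the example in Section \ref{Branching}, $y_{3,1}\geq1$, and $y_{n,0}\geq1$ for all $n\geq1$.

Fix a real $s>1$. Let $\rho$ and $\rho_Y(s)$ be the radii of convergence of $\mathcal Z$ and $Y$ in $x$. Then $1/K\leq\rho\leq1/q$ and $\rho\leq\rho_Y(s)$. By Pringsheim's theorem, $\rho$ is a singularity of $\mathcal Z$, and by Theorem \ref{Meromorphic} it is a pole. Thus $Y=1-1/\mathcal Z$ is holomorphic at $\rho$, with value $1$. Applying Pringsheim's theorem to $Y$ gives $\rho_Y(s)>\rho$.

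The function $-\log\rho_Y(s)=\limsup_n\frac1n\log Y_n(s)$ is convex by H\"older's inequality, and it lies between $0$ and $\log K$. It is therefore continuous on $(1,\infty)$. Consequently, for some $\epsilon>0$, the series $Y(x,s')$ converges absolutely and uniformly for $|x|\leq\rho+\epsilon$ and $\mathrm{Re}(s')\geq s-\epsilon$.

Let $s'=s+i\theta/\log q$ with $|\theta|\leq\pi$, and suppose that $Y(x,s')=1$ with $|x|\leq\rho$. Since $Y(\rho,s)=1$, we must have $|x|=\rho$, and every term $x^nq^{-s'e}$ with $y_{n,e}>0$ must be positive. The terms $(n,e)=(1,0)$ and $(3,1)$ force $x=\rho$ and $\theta=0$. At this point $\partial_xY>0$.

By the implicit function theorem, $\rho$ extends to an analytic function $\rho(s')=q^{-\psi(s')}$ for complex $s'$ near $s$. For such $s'$, it is a simple zero of $1-Y(\cdot,s')$, and the only zero in a fixed disc of radius greater than $\rho$. Cauchy's formula gives, uniformly for these $s'$,
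\begin{equation}\label{MajorArc}
\zeta_n(s')=\kappa(s')\,q^{n\psi(s')}\big(1+O(\delta^n)\big),\qquad\kappa(s')=\frac1{\rho(s')\,\partial_xY(\rho(s'),s')}.
\end{equation}
Similarly, given $\theta_0>0$, there is a disc of radius greater than $\rho$ in which $1-Y(\cdot,s+i\theta/\log q)$ has no zero for $\theta_0\leq|\theta|\leq\pi$. Thus, for some $\delta_0<1$,
\begin{equation}\label{MinorArc}
\zeta_n(s+i\theta/\log q)=O\big(\delta_0^n\,q^{n\psi(s)}\big)\qquad\text{for $\theta_0\leq|\theta|\leq\pi$.}
\end{equation}
By continuity and compactness, both estimates are uniform for $s$ in a compact subset of $(1,\infty)$.

The numbers $p_{n,e}=y_{n,e}q^{-n\psi(s)-se}$ sum to $1$. Differentiating this identity twice gives
$$-\psi'(s)=\frac{\sum e\,p_{n,e}}{\sum n\,p_{n,e}},\qquad\psi''(s)=\log q\cdot\frac{\sum(e+n\psi'(s))^2p_{n,e}}{\sum n\,p_{n,e}}.$$
The first is positive because $p_{3,1}>0$, and then the second is positive because $p_{1,0}>0$. Finally, $\psi$ is convex, decreasing and bounded below, so $\psi'(s)\to0$ as $s\to\infty$.
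\end{proof}

Frobenius's formula says that a finite group $G$ has $|G|^{2g-1}\sum_\chi\chi(1)^{2-2g}$ solutions to the equation $[x_1,y_1]\cdots[x_g,y_g]=1$. We therefore obtain the following corollary.

\begin{cor}
Let $\Sigma_g$ be a closed orientable surface of genus $g\geq2$. As $n\to\infty$,
$$|\Hom(\pi_1(\Sigma_g),U_n)|\sim\kappa(2g-2)\,q^{(2g-1)\binom n2+n\psi(2g-2)}.$$
\end{cor}

\subsection{The number of characters of each degree}

\begin{thm}\label{LocalLimit}
Let $\psi$, $\kappa$ and $r_c$ be as in Theorem \ref{ZetaAsymptotics}, and let $n\to\infty$.
\begin{enumerate}
\item[(a)] Suppose that $e/n$ stays in a compact subset of $(0,r_c)$, and define $s$ by $-\psi'(s)=e/n$. Then
$$N_{n,e}(q)=\kappa(s)\sqrt{\frac{\log q}{2\pi n\,\psi''(s)}}\;q^{n\psi(s)+se}\,\big(1+O(n^{-1/2})\big).$$
\item[(b)] If $e/n\to r$ with $0<r<\infty$, then
$$\frac1n\log_qN_{n,e}(q)\longrightarrow\inf_{s>1}\big(\psi(s)+sr\big).$$
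\end{enumerate}
\end{thm}

\begin{proof}
(a) We use the standard local limit argument of \cite{Be73}. By Fourier inversion,
$$N_{n,e}(q)\,q^{-se}=\frac1{2\pi}\int_{-\pi}^\pi\zeta_n(s+i\theta/\log q)\exp(ie\theta)\,d\theta.$$
Choose $\theta_0>0$ small. By (\ref{MinorArc}), the range $|\theta|\geq\theta_0$ is negligible. For $|\theta|\leq\theta_0$, by (\ref{MajorArc}) and the choice of $s$, the integrand is
$$\kappa(s)\,q^{n\psi(s)}\exp\Big(-\frac{n\psi''(s)\theta^2}{2\log q}+O(n|\theta|^3)\Big)\big(1+O(|\theta|+\delta^n)\big).$$
Since $\psi''>0$, substituting $\theta=\theta'/\sqrt n$ and evaluating the Gaussian integral gives (a).

(b) For every $s>1$ we have $N_{n,e}(q)\leq q^{se}\zeta_n(s)$, which gives the upper bound. If $r<r_c$, then the infimum is attained where $-\psi'(s)=r$, and (a) gives the limit.

Suppose that $r\geq r_c$. Fix $s>1$, and let $r'=-\psi'(s)<r$. We place the excess degree in a short segment. Write $n=n_1+n_2$ and $e=e_1+e_2$, where $n_2=\lfloor n^{2/3}\rfloor$ and $e_1=\lfloor r'n_1\rfloor$. Then $e_2\sim(r-r')n$, so $0\leq e_2\leq\lfloor(n_2-1)^2/4\rfloor$ for large $n$. By Corollary \ref{TwoSided},
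$$\log_qN_{n_2,e_2}(q)\geq e_2-O(n^{2/3}).$$
Applying (a) to $(n_1,e_1)$ and using (\ref{Concatenation}), we find
$$\liminf\frac1n\log_qN_{n,e}(q)\geq\psi(s)+sr'+(r-r')\geq\big(\psi(s)+sr\big)-(s-1)r.$$
Letting $s\to1$ gives the lower bound.
\end{proof}

\noindent\textbf{Questions.} The arguments above leave two points undecided.
\begin{enumerate}
\item[(1)] Is $r_c$ finite? If it is, then the growth rate in Theorem \ref{LocalLimit}(b) is linear in $r$ for $r\geq r_c$. If it is not, then Theorem \ref{LocalLimit}(a) applies to every positive ratio.
\item[(2)] Do the poles of $\mathcal Z(x,s)$ beyond the first have a combinatorial description?
\end{enumerate}

\end{document}
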